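\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\rE}{{\mathcal E}}
\newcommand{\rH}{{\mathcal H}}
\newcommand{\rM}{{\mathcal M}}
\newcommand{\rO}{{\mathcal O}}
\newcommand{\rX}{{\mathcal X}}
\newcommand{\rY}{{\mathcal Y}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Pic}{Pic}
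\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The generalized Franchetta conjecture up to dimension 44]{The generalized Franchetta conjecture for hyper-K\"ahler varieties of dimension up to 44 attached to cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moduli spaces of stable objects in the Kuznetsov component of a cubic fourfold form an infinite series of locally complete families of polarized hyper-K\"ahler varieties, of dimensions $4$, $8$, $16$, $28$, $40$, $44$, $64,\dots$ The generalized Franchetta conjecture was known in dimensions $4$ and $8$. We prove it for every family of the series of dimension less than $64$. We also obtain the Franchetta property for the square of the $16$-dimensional family, the cube of the Lehn--Lehn--Sorger--van Straten family, the fifth power of the Beauville--Donagi family and the tenth power of the universal cubic fourfold. The main tool is a vanishing theorem for cycles supported on configurations of points that fail to impose independent conditions on quadrics.
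\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Franchetta's conjecture, now a theorem, says that a line bundle on the universal curve of genus $g\geq 2$ is fiberwise a power of the canonical bundle. O'Grady \cite{OG} asked for an analogue for K3 surfaces, which has been proven in low genus; see \cite{PSY}, and \cite{Lu} for recent progress.

Let $\rX\to B$ be a smooth projective family over a smooth base. A cycle class on a fiber is \emph{generically defined} if it is the restriction of a class in $\CH^*(\rX)_\Q$. The family has the \emph{Franchetta property} if, on every fiber, the generically defined classes inject into cohomology. Fu, Laterveer and Vial formulated the following extension of O'Grady's question.

\begin{conj}[Generalized Franchetta conjecture {\cite[Conjecture 1.3]{FLV1}}, \emph{cf.}~\cite{BL}]\label{conj}
The universal family over the moduli stack of a locally complete family of polarized hyper-K\"ahler varieties has the Franchetta property.
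\end{conj}

In \cite[Theorems 1.9--1.11]{FLV1}, they proved it for the Fano varieties of lines $F$ of cubic fourfolds \cite{BD} and obtained the Franchetta property for $F\times F$. They also treated $0$-cycles and codimension-$2$ cycles on the Lehn--Lehn--Sorger--van Straten eightfolds $Z$ \cite{LLSvS}. In \cite{FLV2} they settled the conjecture for $Z$, by way of the Franchetta property for the fourth power of the universal cubic. The Debarre--Voisin fourfolds are treated in \cite{Ak}.

\subsection{Moduli spaces of stable objects}
The varieties $F$ and $Z$ are the first two members of an infinite series. Let $\rY\to B^\circ$ be the universal cubic fourfold over a sufficiently small dense open subset of $\PP H^0(\PP^5,\rO(3))$. For coprime integers $a,b$, Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari \cite[Theorem 29.4, Corollary 29.5]{BLMNPS} construct a locally complete family
\[
\rM\to B^\circ
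\]
of polarized hyper-K\"ahler varieties of K3$^{[n]}$-type, where $n=a^2-ab+b^2+1$. The fiber over a cubic $Y$ is a moduli space of stable objects in the Kuznetsov component of $Y$. We say that such a family is \emph{attached to cubic fourfolds}. The first numerical types are as follows.
\[
\begin{array}{c|cccccc|c}
\text{dimension } 2n & 4&8&16&28&40&44&64\\ \hline
\text{degree of the polarization} &6&2&42&78&114&14&186\\
\text{divisibility} &2&2&14&26&38&14&62
\end{array}
\]
The first two columns are $F$ and $Z$ \cite{LPZ}. Our main result is the following.

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds for every family attached to cubic fourfolds of dimension less than $64$, that is, in dimensions $4$, $8$, $16$, $28$, $40$ and $44$.
\end{thm}

The conjecture remains open for the rest of the series. A new phenomenon occurs from dimension $56$ on, and Theorem \ref{thm:main} covers all the families below that threshold; see Remark \ref{rmk:limit}. As in \cite[Proposition 2.5]{FLV1}, there is an immediate consequence for the Beauville--Voisin conjecture and its refinement by Voisin.

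\begin{cor}
Let $M$ be a member of one of the families of Theorem \ref{thm:main}. The subring of $\CH^*(M)_\Q$ generated by the polarization, the Chern classes and all generically defined coisotropic subvarieties injects into cohomology.
\end{cor}

\subsection{Products and powers}
Theorem \ref{thm:main} is the case $k=1$ of the next statement. The results of \cite{FLV1,FLV2} correspond to total dimension at most $8$.

\begin{thm}\label{thm:products}
Let $\rM_1,\dots,\rM_k$ be families attached to cubic fourfolds, and let $D$ be the sum of their relative dimensions. Then $\rM_1\times_{B^\circ}\dots\times_{B^\circ}\rM_k$ has the Franchetta property in each of the following cases:
\begin{enumerate}[$(i)$]
\item $k=1$ and $D\leq 44$;
\item $k=2$ and $D\leq 32$;
\item $k\leq 4$ and $D\leq 24$;
\item $D\leq 20$.
\end{enumerate}
\end{thm}

This includes the square of the $16$-dimensional family, $Z^3$ and $F^5$. The case of $F^3$ was singled out at the end of the appendix of \cite{FLV1}. For the cubic itself, we extend \cite[Theorem 2]{FLV2} from four factors to ten.

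\begin{thm}\label{thm:powers}
For $m\leq 10$, the $m$-th relative power of the universal smooth cubic fourfold has the Franchetta property.
\end{thm}

\subsection{Strategy}
Let $\ft$ be the primitive motive of a cubic $Y$. Refining an argument of B\"ulles \cite{Bu} and of \cite[Theorem 1.1]{FLV2}, we reduce to cycles on $\ft^{\otimes m}$, with $m\leq 22$, that are symmetric in many of the factors (\S\ref{sect:moduli}). As in \cite{PSY,FLV1}, a generically defined cycle on $Y^m$ is a polynomial in hyperplane classes away from the configurations that fail to impose independent conditions on cubics. We make no attempt to classify these configurations. We show instead that \emph{every} cycle supported on them has zero traceless part in the relevant symmetry type.

The key point is that such configurations also fail to impose independent conditions on quadrics. A quadric section of $Y$ moves in a $\PP^{20}$ and has an intermediate Jacobian of dimension $20$. For hyperplane sections both numbers are $5$, the coincidence underlying the Lagrangian fibration of \cite{LSV}. In both cases the equality leads to a vanishing theorem (Theorem \ref{thm:key}). Configurations contained in a $\PP^3$ are dealt with in \S\ref{sect:small}, and the two are combined in \S\ref{sect:powers}. The use of traceless projectors is close in spirit to \cite{Yin,PTY}.

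\medskip
\noindent\textbf{Conventions.} We work over $\C$. Chow groups, homology and cohomology have rational coefficients. By specialization, it suffices to check the Franchetta property on a very general fiber, and it may be checked on a parameter space dominating the moduli stack \cite[Remark 2.6]{FLV1}. Accordingly, \emph{$Y$ is a very general cubic fourfold throughout}, and $h$ is its hyperplane class. The Hodge classes in $H^4(Y)$ are the multiples of $h^2$, so every surface in $Y$ has degree divisible by $3$. The letter $T$ denotes an arbitrary quasi-projective variety, possibly singular or reducible. Self-correspondences of $Y^s$ act on $\CH_*(Y^s\times T)$, compatibly with proper push-forward in $T$.

\section{General remarks}

We shall often use the following principle. If $K$ is a finitely generated extension of $\C$ and $k\subset\C$ is a countable subfield, then $\overline K\simeq\C$ over $k$. Hence a statement on the Chow groups of complex varieties defined over $k$ remains true after base change to $\overline K$.

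\subsection{Traceless tensors}
The primitive motive of $Y$ is $\ft=(Y,p)$, where
\[
p=\Delta_Y-\tfrac13\sum_{i=0}^4h^i\times h^{4-i}.
\]
It has rank $22$. We have $p_*(h^a\times u)=0$ for all $a$ and all $u\in\CH_*(T)$. Moreover $p\cdot\pr_1^*h=p\cdot\pr_2^*h=0$, because $\Delta_*h=\frac13\sum_{i=1}^4h^i\times h^{5-i}$.

Three kinds of generically defined operations act on the tensor powers of $\ft$: permutations, \emph{insertions} (exterior product with $p$, placed in two factors) and \emph{contractions} (restriction to the diagonal of two factors, followed by integration). They define an action on $\ft^{\otimes m}$ of the Brauer algebra with parameter $22$, whose unit acts as $p^{\otimes m}$.

For $m\leq22$, this algebra is isomorphic to $\End_{O(V)}(V^{\otimes m})$, where $V$ is a $22$-dimensional quadratic space \cite{LZ}. It is therefore semisimple. The projector onto the traceless tensors is a central idempotent $\Pi_m$, and $1-\Pi_m$ is the unit of the ideal spanned by the diagrams containing a contraction. For $I\subset\{1,\dots,m\}$ we write $\Pi_I$ and $\Sym_I$ for the traceless projector and the symmetrizer in the factors indexed by $I$, and $\Sym_m$ for the full symmetrizer. Then:
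\begin{itemize}
\item $\Pi_m$ kills insertions, and $\Pi_m=\Pi_m\Pi_I$;
\item $\Pi_mz=z$ if $z=p^{\otimes m}z$ and all contractions of $z$ vanish.
\end{itemize}
The powers of $Y$ on which these operators act will always have at most $22$ factors.

\begin{defi}
A self-correspondence $e$ of $Y^s$ \emph{annihilates} a closed subset $W\subset Y^s$ if, for every $T$, it kills the image of $\CH_*(W\times T)$ in $\CH_*(Y^s\times T)$.
\end{defi}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[$(i)$]
\item The projector $p$ kills $\CH_j(Y\times T)$ for $j\geq\dim T+2$.
\item The projector $\Pi_2$ annihilates the diagonal of $Y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By \cite[Theorem 1]{BS}, $\CH^i(Y)=\Q h^i$ for $i\leq2$, and the same holds over any finitely generated extension of $\C$. So for $T$ irreducible, a class in $\CH_j(Y\times T)$ is a multiple of some $h^i\times T$ plus a class supported over a proper closed subset of $T$. Use induction on $\dim T$.

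$(ii)$ Let $\delta\subset Y^3$ be the small diagonal and $o=h^4/3$. The identity $(p\times p\times\id)_*\delta=p\times o$ holds in cohomology. It therefore holds in $\CH^8(Y^3)$, by the Franchetta property for $Y^3$ \cite[Theorem 2]{FLV2}. For $u\in\CH_*(Y\times T)$ it gives $(p\times p)_*\Delta_*u=p\times\pr_{T*}(o\cap u)$, which is an insertion.
\end{proof}

\subsection{From fibers to families}
We first record a standard K\"unneth property.

\begin{lemma}\label{lem:kunneth}
Let $H$ be a projective scheme, $C$ a smooth projective curve, $N$ a direct summand of $\h^1(C)$ (possibly zero) and $\Gamma\in\CH_*(C\times H)$. Suppose that $\CH_*(H)$ is spanned by finitely many classes $\gamma_i$ and by $\Gamma_*\CH_*(N)$. Then, for every $T$, the group $\CH_*(H\times T)$ is spanned by the $\gamma_i\times\CH_*(T)$ and by $\Gamma_*\CH_*(N\otimes T)$.
\end{lemma}

\begin{proof}
We may assume $T$ irreducible. The hypothesis still holds over $\overline{\C(T)}$. So a given class agrees with a class of the required form on the generic fiber over some finite cover of $T$. Push the latter class down to $T$ and divide by the degree. The difference is supported over a proper closed subset, and we conclude by induction on $\dim T$.
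\end{proof}

Applying the lemma to one factor at a time describes $\CH_*(H^s\times T)$.

By a \emph{section} of $Y$ we mean its scheme-theoretic intersection with a plane, a $\PP^3$, a hyperplane or a quadric. Since $Y$ contains no plane, all sections have the expected dimension. Each of the four types is parameterized by a Grassmannian or a projective space. For a closed subset $P$ of one of these parameter spaces, put
\[
W_s(P)=\bigcup_{H\in P}H^s\subset Y^s.
\]

\begin{defi}
Let $H$ be a section. A class in $\CH_*(H^s\times T)$ is \emph{negligible} if, up to permutations of the factors, it is a linear combination of:
\begin{enumerate}[(a)]
\item classes supported on a diagonal $x_1=x_2$;
\item products $\gamma\times u$, where $\gamma\in\CH_j(H)$ with $j\geq2$, or $\gamma=h^a\cap[H]$ with $a\geq0$;
\item products $\ell\times\ell\times\ell\times u$, where $\ell\subset H$ is a line.
\end{enumerate}
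\end{defi}

\begin{prop}\label{prop:spread}
Let $e\in\Q[\fS_s]$ be an idempotent, and let $P_0\subset P$ be closed subsets of a parameter space. Assume that $\Pi_se$ annihilates $W_s(P_0)$, and that $e\CH_*(H^s\times T)$ consists of negligible classes for all $H\in P\setminus P_0$ and all $T$. If classes of type {\rm(c)} are needed, assume also that $\Pi_3\Sym_3$ annihilates the set of collinear triples. Then $\Pi_se$ annihilates $W_s(P)$.
\end{prop}

\begin{proof}
For a morphism $\Sigma\to P$, let $\rH_\Sigma\subset Y\times\Sigma$ be the induced family of sections and $\rH^s_\Sigma$ its $s$-th fiber power. The map $\rH_P^s\to W_s(P)$ is proper and surjective. It therefore suffices to prove, by Noetherian induction on the closed subset $\Sigma\subset P$, that $\Pi_se$ kills the image of every $w\in\CH_*(\rH_\Sigma^s\times T)$ in $\CH_*(Y^s\times T)$. We may assume that $\Sigma$ is irreducible and not contained in $P_0$.

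Choose an isomorphism $\overline{\C(\Sigma)}\simeq\C$ over a countable field of definition of $Y$, $P$ and $P_0$. It turns the geometric generic fiber into a member of $P\setminus P_0$. Hence there is a finite cover $\Sigma'\to\Sigma$ on whose generic fiber $ew$ is a combination of classes of types (a), (b), (c). We claim that each of these extends to a class on $\rH^s_{\Sigma'}\times T$ whose image in $Y^s\times T$ is killed by $\Pi_s$.

In type (a), take the closure and use Lemma \ref{lem:basic}$(ii)$. In type (b), we may suppose that $u$ is the class of a subvariety, with closure $U\subset\rH^{s-1}_{\Sigma'}\times T$. If $\gamma$ has dimension $j\geq2$, the closure of $\gamma\times u$ is a cycle of dimension $\dim U+j$ on $Y\times U$, so $p$ kills it by Lemma \ref{lem:basic}$(i)$. If $\gamma=h^a\cap[H]$, take the extension $h^a\cap[\rH_U]$. The subscheme $\rH_U\subset Y\times U$ is the zero scheme of a regular section of a bundle $\rO(d)\boxtimes\mathcal G$. So this class is a sum of products $h^i\times u_i$, and $p$ kills it again. In type (c), the closure is symmetric in three factors and supported on collinear triples, so $\Pi_3$ kills it by assumption. This proves the claim.

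Pushing forward to $\Sigma$ and dividing by the degree, we obtain $ew=w'+w''$, where $\Pi_s$ kills the image of $w'$ and $w''$ is supported over a proper closed subset of $\Sigma$. Now $ew=ew'+ew''$, and $\Pi_s$ commutes with $e$. The induction hypothesis applied to $w''$ finishes the proof.
\end{proof}

\section{Hyperplane and quadric sections}\label{sect:quadrics}

For $d=1,2$, put $g_1=5$ and $g_2=20$. The linear system $|dh|$ has dimension $g_d$, and its smooth members have third Betti number $2g_d$. This section is devoted to the following result.

\begin{thm}\label{thm:key}
Let $d\in\{1,2\}$ and $q\leq g_d+1$. Then $\Pi_q\Sym_q$ annihilates the set of $q$-tuples of points of $Y$ that fail to impose independent conditions on forms of degree $d$.
\end{thm}

We need to control all the members of $|dh|$, including the singular ones.

\subsection{Geometry of the singular members}
Call $(\Lambda,y)$ a \emph{conical pair} if $\Lambda\subset\PP^5$ is a $\PP^3$ and $\Lambda\cap Y$ is a cone with vertex $y$.

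\begin{lemma}\label{lem:cones}
\begin{enumerate}[$(i)$]
\item The conical pairs form a family of dimension at most $1$.
\item There are only finitely many couples of conical pairs $(\Lambda,y)$, $(\Lambda',y')$ with $\Lambda\neq\Lambda'$, $y\neq y'$ and $y,y'\in\Lambda\cap\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flags $y\in\Lambda$ depend on $11$ parameters. In adapted coordinates, being conical means that the coefficients of $10$ monomials in the equation of $Y$ vanish. This gives $(i)$. In $(ii)$, if $\Lambda\cap\Lambda'$ is a line, there are $18$ parameters and the two sets of monomials have $2$ elements in common, giving $18$ conditions. If it is a plane, there are $17$ parameters and $3$ common monomials, giving $17$ conditions.
\end{proof}

\begin{lemma}\label{lem:RC}
Let $H$ be the section of $Y$ by a hyperplane or by a quadric of rank at least $3$. Then $H$ is a normal threefold whose resolutions are rationally connected.
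\end{lemma}

\begin{proof}
Let $\varphi$ be the equation of $Y$ and $Q$ the form of degree $d$ defining $H$. On the reduced singular locus of $H$ we have $\mathrm{d}Q=\lambda\,\mathrm{d}\varphi$, where $\lambda$ is a regular section of $\rO(d-3)$, since $\mathrm{d}\varphi$ vanishes nowhere. Such a section is zero on each component of positive dimension. These components therefore lie in the vertex of $Q$, which meets $Y$ in dimension at most $1$. So $H$ is normal, and its singularities are isolated unless $Q$ is a quadric of rank $3$ or $4$.

\emph{Quadrics of rank $3$ or $4$.} The quadric is swept out by a family $(\Lambda_t)_{t\in\PP^1}$ of $\PP^3$'s containing its vertex. Away from the vertex, this gives a morphism from $H$ to $\PP^1$ whose fibers are the cubic surfaces $S_t=\Lambda_t\cap Y$. These are integral, as their degree is $3$. By generic smoothness, the general $S_t$ is smooth away from the vertex of $Q$.

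Suppose that it is a cone over a smooth curve, with vertex $y_t$. Then $y_t$ lies in every $\Lambda_{t'}$, so $y_t=y$ is constant by Lemma \ref{lem:cones}$(ii)$. All the $\Lambda_t$ then lie in the tangent hyperplane of $Y$ at $y$, which is absurd. Every other integral cubic surface is rational \cite[\S9.2]{Do}, and we conclude by \cite{GHS}.

\emph{Isolated singularities.} Let $f\colon H'\to H$ be a terminal model, with $K_{H'}$ relatively nef. Then
\[
-K_{H'}=(3-d)f^*h+E,
\]
where $E$ is an integral exceptional divisor. By the negativity lemma, $E$ is effective and its support contains the preimage of the non-klt locus of $H$. Since $-K_H$ is ample, the theorem of Hacon and McKernan \cite[Theorem 1.2]{HM} says that $H'$ is rationally chain connected modulo that preimage.

Let $H'\dashrightarrow R$ be the maximal rationally chain connected fibration \cite[IV.5.2]{Ko}. If $R$ is a point we are done, because rationally chain connected terminal varieties are rationally connected \cite[\S1]{HM}. Otherwise a very general fiber $G$ avoids the finite set $\Sing H'$ and meets $E$. In particular $\dim R\neq3$.

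If $\dim R=2$, then $G\simeq\PP^1$ and $2=(3-d)\,f^*h\cdot G+E\cdot G$, with both intersection numbers positive. Thus $d=2$, and $G$ maps to a line through one of the finitely many singular points of $H$. Then $H$ is a cone, so it lies in a tangent hyperplane of $Y$. This is impossible for an integral quadric section.

If $\dim R=1$, then $R$ has positive genus by \cite{GHS}, so a resolution $\wt H$ has $H^1(\wt H,\rO)\neq0$. But $H^1(H,\rO)=0$, and the first higher direct image of $\rO_{\wt H}$ vanishes because the singularities are isolated and Cohen--Macaulay of dimension $3$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:betti}
Every $H\in|dh|$ satisfies $b_2(H)=1$ and $b_3(H)\leq2g_d$.
\end{lemma}

\begin{proof}
Since $Y\setminus H$ is smooth and affine of dimension $4$, we have $H^2(H)=H^2(Y)$. For $b_3$ we use the perverse weak Lefschetz theorem, as in \cite{BFNP}. Put $P=|dh|$ and $g=g_d$, and let $\rho\colon(Y\times P)\setminus\rH_P\to P$ be the projection. It is affine with smooth source, so $R\rho_!\Q[g+4]$ lies in non-negative perverse degrees by Artin's theorem. Hence its lowest cohomology sheaf $R^4\rho_!\Q$ has no non-zero local section supported on a proper closed subset.

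As $H^3(Y)=0$, the sheaf with stalks $H^3(H)$ is a subsheaf of $R^4\rho_!\Q$. It therefore embeds in the direct image of its restriction to the open set of smooth members. That restriction is a local system of rank $2g$. Since $P$ is smooth, the stalks of the direct image have dimension at most $2g$.
\end{proof}

\subsection{Cycles on the powers of a section}

\begin{lemma}\label{lem:curve}
Let $H$ be as in Lemma \ref{lem:RC}, let $f\colon\wt H\to H$ be a resolution, and put $A=f_*H_3(\wt H)\subset H_3(H)$. There exist a smooth projective curve $C$, a direct summand $N$ of $\h^1(C)$ and $\Gamma\in\CH_2(C\times H)$ such that $\Gamma$ maps the homology of $N$ isomorphically onto $A$ and
\[
\CH_1(H)=\Q\,h^2+\Gamma_*\CH_*(N).
\]
Moreover $\CH_0(H)=\Q\,h^3$, and $\CH_2(H)$ is finite-dimensional.
\end{lemma}

\begin{proof}
The last sentence holds because $\wt H$ is rationally connected. Put $\Sigma=\Sing H$. We may assume that $f$ is an isomorphism off $\Sigma$ and that $E=f^{-1}(\Sigma)$ is a simple normal crossing divisor. Let $j\colon\wt E\to\wt H$ be the map from its normalization. Consider the exact sequence of mixed Hodge structures
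\[
H_i(E)\to H_i(\wt H)\oplus H_i(\Sigma)\to H_i(H).
\]
Since $\dim\Sigma\leq1$, the middle term is pure of weight $-i$ for $i=2,3$. The weight $-i$ part of $H_i(E)$ is the image of $H_i(\wt E)$. By strictness, every class in the kernel of $f_*$ on $H_i(\wt H)$ is therefore $j_*\beta$ for some $\beta\in H_i(\wt E)$ with zero image in $H_i(\Sigma)$.

Take $i=2$, and let $\gamma\in\CH_1(\wt H)$ have degree zero against $f^*h$. Its class lies in the kernel of $f_*$, as $b_2(H)=1$. By semisimplicity we may take $\beta$ to be a Hodge class, hence the class of a divisor on $\wt E$. Since $\CH_1(\Sigma)=H_2(\Sigma)$, the cycle $f_*j_*\beta$ is zero in $\CH_1(H)$. Replacing $\gamma$ by $\gamma-j_*\beta$, we get
\[
\CH_1(H)=\Q\,h^2+f_*\CH_1(\wt H)_{\hom}.
\]

By \cite[Theorem 1]{BS}, the Abel--Jacobi map identifies $\CH_1(\wt H)_{\hom}$ with the intermediate Jacobian tensored with $\Q$, and there is a correspondence $\wt\Gamma\in\CH_2(C\times\wt H)$ inducing a surjection $H_1(C)\to H_3(\wt H)$. Choose $N$ so that its homology maps isomorphically onto a complement of $\ker f_*=j_*H_3(\wt E)$, and put $\Gamma=f_*\wt\Gamma$. Then $\CH_1(\wt H)_{\hom}=\wt\Gamma_*\CH_*(N)+j_*\Pic^0(\wt E)_\Q$. The second summand is killed by $f_*$, again because $\CH_1(\Sigma)=H_2(\Sigma)$.
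\end{proof}

\begin{prop}\label{prop:sym}
Let $H\in|dh|$ be as in Lemma \ref{lem:RC}, and let $q=g_d+1$. Every $\fS_q$-invariant class in $\CH_*(H^q\times T)$ is a combination of negligible classes of types {\rm(a)} and {\rm(b)}.
\end{prop}

\begin{proof}
Write $\equiv$ for equality modulo classes of type (b). By Lemmas \ref{lem:kunneth} and \ref{lem:curve}, an invariant class is $\equiv\Gamma^{\otimes q}_*w$ for some $w\in\CH_*(\Sym^qN\otimes T)$. The same lemmas apply to the diagonal and give
\[
\Delta_H\equiv\Gamma^{\otimes2}_*\omega,\qquad \omega\in\CH_1(\Sym^2N).
\]
Classes of type (b) have no K\"unneth component in $H_3(H)\otimes H_3(H)$. So the class of $\omega$ corresponds to the image in $A\otimes A$ of the $(3,3)$-component of $\Delta_{\wt H}$. Up to sign, this is the restriction of the cup product to the Hodge substructure $A^\vee\subset H^3(\wt H)$. As $H^1(\wt H)=0$, all of $H^3(\wt H)$ is primitive, and this restriction is a polarization up to sign.

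Write $N=\h^1(J)$ for an abelian variety $J$. By Lemma \ref{lem:betti}, $a=\dim J$ is at most $g_d$, hence less than $q$. We have $\Sym^iN=\h^i(J)$ \cite{Ku2}, and $\pm\omega$ is a symmetric ample class on $J$. By K\"unnemann's hard Lefschetz theorem for Chow motives \cite{Ku1}, multiplication by $\omega^{q-a}$ is an isomorphism from a Tate twist of $\h^{2a-q}(J)$ onto $\h^q(J)$; for $q>2a$ both are zero. So multiplication by $\omega$, from a twist of $\Sym^{q-2}N$ to $\Sym^qN$, is split surjective. Hence $w=\Sym_q(\omega\times w')$ for some $w'$, and
\[
\Gamma^{\otimes q}_*w\equiv\Sym_q\bigl(\Delta_H\times\Gamma_*^{\otimes(q-2)}w'\bigr),
\]
which is of type (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Put $\Theta_q=\Pi_q\Sym_q$ and $g=g_d$. Suppose first that $q=g+1$. The set in question is then $W_{g+1}(|dh|)$. For $d=1$, apply Propositions \ref{prop:sym} and \ref{prop:spread}, with $P_0$ empty; no class of type (c) is involved. For $d=2$, let $P_0$ be the set of quadrics of rank at most $2$. Among $21$ points on such a quadric, six lie in a hyperplane. Since $\Theta_{21}=\Theta_{21}\Pi_I\Sym_I$ for every $I$, the case $d=1$ shows that $\Theta_{21}$ annihilates $W_{21}(P_0)$. The same two propositions now apply.

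For smaller $q$, put $r=g+1-q$ and let $W\subset Y^q$ be the set in question. Let $z$ be a class on $Y^q\times T$ supported on $W\times T$. We have $W\times Y^r\subset W_{g+1}(|dh|)$. Taking $Y^r\times T$ as the auxiliary variety, we obtain
\[
\Theta_{g+1}(z\times\Delta_{Y^r})=0\quad\text{in }\CH_*(Y^q\times Y^r\times Y^r\times T).
\]
Contracting the two copies of $Y^r$ against each other gives $\tau z=0$, where $\tau$ is the partial trace of $\Theta_{g+1}$ over its last $r$ factors.

The element $\tau$ of the Brauer algebra can be computed on $V^{\otimes q}$. It satisfies $\tau=\Theta_q\tau\Theta_q$. The image of $\Theta_q$ is the space of harmonic polynomials of degree $q$, which is absolutely irreducible, so $\tau=c\,\Theta_q$ for a scalar $c$. The trace of $\tau$ is the rank of $\Theta_{g+1}$, so $c\neq0$. Therefore $\Theta_qz=0$.
\end{proof}

\section{Cubic curves and cubic surfaces}\label{sect:small}

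By Theorem \ref{thm:key} with $d=1$ and $q=3$, the operator $\Pi_3\Sym_3$ annihilates the collinear triples. From now on we may therefore use classes of type (c) in Proposition \ref{prop:spread}.

We recall the Chow groups of an integral cubic surface $S$ (see \cite[\S9.2]{Do}). In all cases $\CH_0(S)=\Q\,h^2$.
\begin{itemize}
\item If $S$ is smooth, $\CH_1(S)$ is spanned by $h$ and six disjoint lines.
\item If $S$ has rational double points, the Picard group of its minimal resolution has rank $7$ and is spanned by $(-1)$-curves and $(-2)$-curves. The former map to lines and the latter are contracted. So $\CH_1(S)$ is spanned by $h$ and at most five lines.
\item If $S$ is not normal, its normalization is a cubic scroll or a cone over a twisted cubic, and $\CH_1(S)$ is spanned by $h$ and one line.
\item In the remaining case $S$ is an \emph{elliptic cone}, that is, a cone over a smooth cubic $C$. Then $\CH_1(S)$ is spanned by $h$ and the image of $\Pic^0(C)$ under the family of rulings.
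\end{itemize}

\begin{prop}\label{prop:small}
\begin{enumerate}[$(i)$]
\item $\Pi_5$ annihilates the set of $5$-tuples lying on a non-integral plane section.
\item $\Pi_7$ annihilates the set of coplanar $7$-tuples.
\item $\Pi_{11}\Sym_{\{1,2,3\}}$ annihilates the set of $11$-tuples contained in a $\PP^3$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we check the hypothesis of Proposition \ref{prop:spread}, using Lemma \ref{lem:kunneth}.

$(i)$ For a non-integral plane cubic $H$, the group $\CH_*(H)$ is spanned by $[H]$, $h$ and at most two lines. A product of five such classes is of type (b) or (c).

$(ii)$ We first show that $\Pi_7\Sym_{\{i,j\}}$ annihilates the coplanar tuples, for $i\neq j$. Non-integral plane sections are treated as in $(i)$. For a singular integral one, $\CH_*(H)$ is spanned by $[H]$ and $h$. For a smooth one, a class invariant under $(ij)$ lies, modulo type (b), in the summand having $\Sym^2\h^1(H)$ in the factors $i,j$. This is a Tate motive, generated by $\Delta_H-\frac13(h\times H+H\times h)$. So the class is negligible.

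Next let $\Alt\in\Q[\fS_7]$ be the antisymmetrizer. By Lemma \ref{lem:cones}$(i)$, there is a point $x\in\PP^5$ lying in no $\PP^3$ that cuts a cone on $Y$. Let $P$ be the set of $\PP^3$'s through $x$. Every plane lies in a member of $P$, so $W_7(P)$ contains the coplanar tuples. For $S\in P$, the group $\CH_*(S)$ is spanned by powers of $h$ and at most six lines. A product of seven such classes either is of type (b) or has a repeated factor, in which case $\Alt$ kills it. Hence $\Pi_7\Alt$ annihilates $W_7(P)$.

Finally, $1-\Alt$ lies in the kernel of the sign character, which is the left ideal generated by the $\Sym_{\{i,j\}}$. As $\Pi_7$ commutes with $\fS_7$, statement $(ii)$ follows.

$(iii)$ Let $S$ be the section of $Y$ by a $\PP^3$. If $S$ is an elliptic cone over $C$, the image of $\Sym_{\{1,2,3\}}$ consists of classes of type (b), because $\Sym^3\h^1(C)=0$. If $S$ is singular and not an elliptic cone, at most five lines are needed to span $\CH_*(S)$ together with the powers of $h$. A product of eleven such classes is of type (b) or (c).

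Suppose now that $S$ is smooth. Identify $U=\CH_1(S)/\Q h$ with $h^\perp$, endowed with the opposite of the intersection form, and let $\theta\in U\otimes U$ be the inverse form. Modulo type (b) we have $\Delta_S\equiv-\theta$. Six disjoint lines give a basis $\ell_1,\dots,\ell_6$ of $U$ with $(\ell_i,\ell_j)=\delta_{ij}+\frac13$. It suffices to show that $U^{\otimes11}$ is spanned by the tensors having $\theta$ in two factors or some $\ell_i^{\otimes3}$ in three factors. We may extend scalars to $\bf R$.

Let $U'$ be the span of $\ell_1,\dots,\ell_4$, and identify $\overline U=U/U'$ with the Euclidean plane $U'^\perp$. The image $\bar\theta$ of $\theta$ is the inverse form of $\overline U$. A Schur complement computation gives $(\bar\ell_i,\bar\ell_j)=\delta_{ij}+\frac17$ for $i,j\in\{5,6\}$. So the angle $\phi$ between $\bar\ell_5$ and $\bar\ell_6$ satisfies $\cos\phi=\frac18$.

View $\overline U$ as the complex line. The product $z_1\otimes z_2\otimes z_3\mapsto z_1z_2z_3$ identifies the quotient of $\overline U^{\otimes3}$ by the insertions of $\bar\theta$ with $\C$. Since $\sin3\phi=\sin\phi\,(4\cos^2\phi-1)\neq0$, the cubes of $\bar\ell_5$ and $\bar\ell_6$ span this quotient. Thus, modulo insertions of $\theta$ and the two cubes, every element of $U^{\otimes3}$ is a sum of tensors with a factor in $U'$.

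Applying this repeatedly, we reduce every element of $U^{\otimes11}$ to a sum of products with at least nine factors among $\ell_1,\dots,\ell_4$. Three of these factors are equal.
\end{proof}

\section{Powers of the cubic fourfold}\label{sect:powers}

Call a tuple $(x_1,\dots,x_s)$ of points of $\PP^5$ a \emph{circuit} if the tensors $x_i^3$ are linearly dependent and every proper subfamily is independent. Its \emph{rank} is the dimension of the span of the $x_i$ in $\C^6$. A tuple fails to impose independent conditions on cubics exactly when it contains a circuit.

\begin{lemma}\label{lem:circuit}
A circuit of $s$ points and rank $r$ satisfies $s\geq3r-1$, and it imposes at most $s-r$ conditions on quadrics.
\end{lemma}

\begin{proof}
The splitting theorem of Lovitz and Petrov \cite{LP} concerns a family of non-zero tensors $u_i\otimes v_i\otimes w_i$ whose three families of factors span spaces of dimensions $d_1,d_2,d_3$. It says that if the span of the family has dimension at most $\sum(d_j-1)$, then it is the direct sum of the spans of two complementary non-empty subfamilies. A circuit admits no such splitting, so $s-1>3(r-1)$.

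Write the relation as $\sum c_ix_i^3=0$, with all $c_i\neq0$. Contracting with a linear form $\lambda$ gives $\sum c_i\lambda(x_i)x_i^2=0$. As $\lambda$ varies, these relations form a space of dimension $r$.
\end{proof}

\begin{defi}\label{def:adm}
A partition of a set with at most $22$ elements into blocks is \emph{admissible} if
\begin{itemize}
\item among any $11$ elements, $3$ lie in the same block;
\item among any $14$ elements, $6$ lie in the same block;
\item for $s\geq17$, among any $s$ elements, $s-5$ lie in the same block.
\end{itemize}
\end{defi}

The restriction of an admissible partition to a subset is admissible.

\begin{thm}\label{thm:tensor}
Fix an admissible partition of $\{1,\dots,m\}$. Let $z\in\CH^*(Y^m)$ be a generically defined class fixed by $p^{\otimes m}$ and by all permutations within the blocks. If $z$ is homologically trivial, then $z=0$.
\end{thm}

\begin{proof}
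We use induction on $m$, the case $m=0$ being trivial. The contractions of $z$ satisfy the same hypotheses, so they vanish. Hence $z=\Pi_m\sigma z$, where $\sigma$ is the product of the symmetrizers of the blocks.

Let $\Omega\subset(\PP^5)^m$ be the open set of tuples imposing independent conditions on cubics. Extend the class defining $z$ to the $m$-th relative power of the universal cubic over $B=\PP H^0(\PP^5,\rO(3))$. Over $\Omega$, this relative power is a projective bundle whose $\rO(1)$ is pulled back from $B$. So the restriction of $z$ to $Y^m\cap\Omega$ is a polynomial in the hyperplane classes $h_1,\dots,h_m$. By localization,
\[
z=R(h_1,\dots,h_m)+\sum_{I,r}z_{I,r},
\]
where $R$ is a polynomial and $z_{I,r}$ is supported on the closure of the locus where $(x_i)_{i\in I}$ is a circuit of rank $r$.

The operator $\Pi_m\sigma$ kills the polynomial. We show that it kills each $z_{I,r}$ as well. We have
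\[
\Pi_m\sigma=\Pi_m\sigma\,\Pi_{I'}\Sym_J
\]
for every $I'$ and every subset $J$ of a block. So it is enough to find $J\subset I'\subset I$, with $J$ contained in a block, such that $\Pi_{I'}\Sym_J$ kills $z_{I,r}$. Put $s=|I|$, so that $s\geq3r-1$ by Lemma \ref{lem:circuit}.
\begin{itemize}
\item If $r=1$, the circuit consists of two equal points, and Lemma \ref{lem:basic}$(ii)$ applies.
\item If $r=2$, it consists of at least five distinct collinear points of $Y$. The line then lies in $Y$, hence in a non-integral plane section. Use Proposition \ref{prop:small}$(i)$.
\item If $r=3$, then $s\geq8$. Use Proposition \ref{prop:small}$(ii)$.
\item If $r=4$, then $s\geq11$. Take any eleven indices in $I$. Three of them lie in the same block, and Proposition \ref{prop:small}$(iii)$ applies.
\item If $r=5$, then $s\geq14$, so six indices of $I$ lie in the same block. The corresponding points are linearly dependent. Use Theorem \ref{thm:key} with $d=1$.
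\item If $r=6$, then $s\geq17$, so $s-5$ indices of $I$ lie in the same block. By Lemma \ref{lem:circuit}, the corresponding points impose at most $s-6$ conditions on quadrics. Since $s-5\leq21$, Theorem \ref{thm:key} applies with $d=2$.
\end{itemize}
Therefore $z=\Pi_m\sigma z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
The decomposition $\Delta_Y=p+\frac13\sum h^i\times h^{4-i}$ is generically defined. It expresses $\h(Y^m)$ as a sum of Tate twists of motives $\ft^{\otimes j}$ with $j\leq m$. For $j\leq10$ the partition into singletons is admissible, and Theorem \ref{thm:tensor} applies.
\end{proof}

\section{Moduli spaces of stable objects}\label{sect:moduli}

Let $\rM\to B^\circ$ be a family attached to cubic fourfolds, with fiber $M$ of dimension $2n$ over $Y$. After shrinking $B^\circ$, there is a twisted universal complex on $\rM\times_{B^\circ}\rY$. Its restriction $\rE$ to $M\times Y$ thus has a generically defined Chern character.\footnote{Chern characters of twisted complexes are defined by extracting roots, as in \cite{Bu}. On a Brauer--Severi variety over $M$, the class $\ch(\rE)$ differs from the Chern character of an untwisted universal complex by the exponential of a rational divisor class. Formula \eqref{eq:markman} holds there for every twist of that complex by a line bundle, hence also for rational twists, and pull-back is injective on Chow groups.} We use Markman's formula \cite[Theorem 1]{Mar}, in the form valid for $2$-Calabi--Yau categories (\cite[Proposition 5.2]{FFZ}, \cite[proof of Theorem 1.1]{FLV2}):
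\begin{equation}\label{eq:markman}
\Delta_M=c_{2n}(-\mathcal K)\quad\text{in }\CH^{2n}(M\times M),\qquad
\mathcal K=R\pr_{13*}\bigl(\pr_{12}^*\rE^\vee\otimes\pr_{23}^*\rE\bigr).
\end{equation}
Here the projections are those of $M\times Y\times M$. It is deduced in \cite[Theorem 1.1]{FLV2} that $\h(M)$ is controlled by $Y^n$. We need to keep track of symmetries as well.

A \emph{weighting} of $\{1,\dots,m\}$ is a sequence $w=(w_1,\dots,w_m)$ of positive integers. Its blocks are the sets of indices of equal weight, and $\sigma_w$ denotes the product of their symmetrizers.

\begin{prop}\label{prop:diag}
The diagonal of $M$ is a sum of compositions $\Psi\circ\sigma_w\,p^{\otimes m}\circ\Phi$, where $\Phi\in\CH^*(M\times Y^m)$ and $\Psi\in\CH^*(Y^m\times M)$ are generically defined and $w$ is a weighting with $\sum w_i\leq n$.
\end{prop}

\begin{proof}
Put $\alpha_a=(\id\times p)_*\ch_{a+2}(\rE)\in\CH^{a+2}(M\times Y)$. By Lemma \ref{lem:basic}$(i)$, $\alpha_a=0$ for $a\leq0$. Thus
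\[
\ch(\rE)=\sum_j\varepsilon_j\times h^j+\sum_{a\geq1}\alpha_a
\]
with $\varepsilon_j\in\CH^*(M)$ generically defined. Each $\alpha_a$ is killed by multiplication by $h$ and by push-forward to $M$, and the Todd class of $Y$ is a polynomial in $h$. The Grothendieck--Riemann--Roch theorem therefore gives
\[
\ch(\mathcal K)=\kappa+\sum_{a,b\geq1}(-1)^a\;{}^t\alpha_b\circ\alpha_a,
\]
where $\kappa$ is a sum of exterior products of generically defined classes on $M$. The term ${}^t\alpha_b\circ\alpha_a$ has codimension $a+b$.

Expanding \eqref{eq:markman} in Chern characters, we see that $\Delta_M$ is a linear combination of terms
\[
(u\times u')\cdot\prod_{i=1}^m({}^t\alpha_{b_i}\circ\alpha_{a_i}),\qquad\sum a_i+\sum b_i\leq2n,
\]
with $u,u'$ generically defined. Such a term equals $\Psi\circ\Phi$, where $\Phi$ is the product of $u$ and of the $\alpha_{a_i}$, the $i$-th one being pulled back from $M$ and the $i$-th factor of $Y^m$, and $\Psi$ is formed likewise from $u'$ and the ${}^t\alpha_{b_i}$.

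For the weightings $a=(a_i)$ and $b=(b_i)$, we have $\Phi=\sigma_a\,p^{\otimes m}\circ\Phi$ and $\Psi=\Psi\circ\sigma_b$. So either $\sigma_a\,p^{\otimes m}$ or $\sigma_b\,p^{\otimes m}$ may be inserted between $\Psi$ and $\Phi$. One of the two weightings has total weight at most $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:products}]
Let $z$ be a homologically trivial, generically defined class on the fiber $M_1\times\dots\times M_k$ over $Y$, and put $\nu=D/2$. Take the exterior product of the decompositions given by Proposition \ref{prop:diag}. This writes $z$ as a sum of terms $\Psi_*z'$, where $z'\in\CH^*(Y^m)$ is generically defined, homologically trivial, and fixed by $p^{\otimes m}$ and by the permutations within the blocks of a partition. This partition is the disjoint union of the partitions defined by $k$ weightings, of total weight at most $\nu$. By Theorem \ref{thm:tensor}, it suffices to check that it is admissible.

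We have $m\leq\nu\leq22$. Among any $s$ indices, at least $2s-\nu$ have weight one, and these are distributed among at most $k$ blocks. So some block contains at least $(2s-\nu)/k$ of the $s$ indices.

In case $(i)$, $k=1$ and $\nu\leq22$. The bound is at least $6$ for $s=14$, and at least $s-5$ for $s\geq17$. Moreover, eleven indices with at most two in each block would have total weight at least $2(1+\dots+5)+6>22$.

In case $(ii)$, $k=2$ and $m\leq\nu\leq16$. The bound is at least $3$ for $s=11$, and at least $6$ for $s=14$.

In case $(iii)$, $k\leq4$ and $m\leq\nu\leq12$. The bound exceeds $2$ for $s=11$.

In case $(iv)$, $m\leq10$ and there is nothing to check.

This proves Theorem \ref{thm:products}. For coprime $a,b$, the values of $a^2-ab+b^2$ below $31$ are $1,3,7,13,19,21$, so every family of dimension less than $64$ falls under case $(i)$. Since the family is locally complete, $B^\circ$ dominates the corresponding connected component of the moduli stack, and Theorem \ref{thm:main} follows.
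\end{proof}

\begin{rmk}[Range of the method]\label{rmk:limit}
The inequality $2s-n\geq s-5$ used above is an equality for $n=22$ and $s=17$. This costs nothing, since the series has no member with $22<n<32$.

For $n\geq28$ the decomposition of Proposition \ref{prop:diag} involves $\Sym^{28}\ft$, and there is a more basic difficulty. Ma \cite{Ma} has shown, using a Borcherds product, that the fourteenth relative power of the Beauville--Donagi family has non-negative Kodaira dimension. The canonical form he constructs has values in the $28$-th power of the Hodge line bundle, so it comes from $\Sym^{28}\ft$. One should therefore not expect the Chow groups of the total spaces to be accessible through projective bundles in dimension $56$ and above. We do not know whether Conjecture \ref{conj} holds for the families of dimension at least $64$.
\end{rmk}

\end{document}
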